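\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{subsection}

\begin{document}
\title{A Short Proof of Marked Brauer Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kujawa and Tharp classified the simple modules of the marked Brauer algebra,
placed the algebra in Schur--Weyl duality with the Lie superalgebra of an even
or odd bilinear form, and so classified the indecomposable summands of tensor
space. We give a short proof of these results. The simple modules are found
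with one idempotent. The duality follows from two elementary lemmas on
representations of $\gl(V)$, which handle both parities of the form together,
give injectivity as well as surjectivity, and need no supergeometry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V$ be a complex superspace of dimension $m|n$ and let $\beta$ be a
nondegenerate homogeneous bilinear form on $V$, symmetric in the graded sense.
Its stabilizer $\fg\subseteq\gl(V)$ is $\mathfrak{osp}(m|n)$ when $\beta$ is
even and $\mathfrak p(n)$ when $\beta$ is odd. The endomorphisms of
$V^{\otimes r}$ were described by Brauer \cite{Br} for $\beta$ even and $V$ of
one parity, and by Moon \cite{Mo} for $\beta$ odd and $n\ge r$. Kujawa and
Tharp \cite{KT} brought these cases together by defining spaces of marked
Brauer diagrams $B_{r,s}(\delta,\varepsilon)$, algebras
$B_r(\delta,\varepsilon)=B_{r,r}(\delta,\varepsilon)$, and, for $\delta=m-n$
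and $\varepsilon=(-1)^{|\beta|}$, maps
\[
F\colon B_{r,s}(\delta,\varepsilon)\to\Hom_\fg(V^{\otimes r},V^{\otimes s}).
\]

\subsection{}
Their paper ends with the classification of the summands of $V^{\otimes r}$.
We prove it together with the two results on which it rests.

\begin{main}\leavevmode
\begin{enumerate}
\item Let $r\ge1$. Over a field of characteristic $p\ne2$, the simple
$B_r(\delta,\varepsilon)$-modules are indexed by the $p$-regular partitions of
the nonnegative integers $r,r-2,r-4,\dots$, the empty partition being left out
when $\delta=0$.
\item Over $\C$, the map $F$ is injective if $r+s<(m+1)(n+2)$. It is
surjective except possibly when $\beta$ is even, $m>0$, and $r+s-m(n+1)$ is a
nonnegative even integer.
\item Suppose that $r\ge1$ and that $F$ is bijective for $s=r$, as it is when
$m+n>2r$. Then the indecomposable $\fg$-summands of $V^{\otimes r}$ are indexed
by the partitions in {\rm(1)}, with $p=0$. The multiplicity of each is the
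dimension of the corresponding simple module.
\end{enumerate}
\end{main}

Parts (1) and (3) are \cite[Theorems 4.3.1 and 5.5.1]{KT}. Part (2) contains
\cite[Theorems 5.4.1 and 5.4.2]{KT}. These give injectivity for $r+s\le m+n/2$
and surjectivity for $r+s<m(n+1)/2$ when $\beta$ is even, and both for
$r+s\le m+n$ when $\beta$ is odd. The wider ranges in (2) are known; see
\cite{Se2,DLZ,LZ2} for surjectivity and \cite{Zh,Co2} for injectivity.

Most of the difficulty lies in surjectivity, which \cite{KT} imports from Moon
and from Lehrer and Zhang \cite{LZ1}. The shortest complete proof known to us is
that of Deligne, Lehrer and Zhang \cite{DLZ}. It reduces to the general linear
case by extending a function across the degenerate locus in the superscheme of
forms, using faithfully flat descent and a codimension two argument. Ehrig and
Stroppel \cite{ES} have an elementary proof for even forms, but its range is
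linear in $\dim V$ and so does not reach the bound of \cite{KT}.

\subsection{}
We prove (2) by counting linear forms on $V^{\otimes N}$, one simple
$\gl(V)$-module $L_\lambda$ at a time. There are two steps.
\begin{itemize}
\item Every symmetric form is a derivative of $\beta$ along $\gl(V)$. Hence
diagrams give a nonzero invariant form on each $L_\lambda$ that occurs in a
classical plethysm (Lemma~\ref{L:lower}).
\item Every matrix is an element of $\fg$ plus an upper triangular matrix.
Hence an invariant form on $L_\lambda$ is determined by its value on the
highest weight vector. Outside the exceptional case, that value can be nonzero
only for the same $\lambda$ (Lemma~\ref{L:upper}).
\end{itemize}
The background needed is Schur--Sergeev duality for $\gl(V)$, which the proofs
just mentioned also use, Pieri's rule, and two of Littlewood's identities.
From \cite{KT} we take only the definitions. In particular, the presentation of
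the category by generators and relations and the iterated inflation structure
are not needed.

\subsection{}
The individual ideas have a history. Our proof of (1) is the standard
idempotent recursion of Green \cite[\S6.2]{Gr}, and we claim no novelty for it.
It was applied to diagram algebras in \cite{DWH,CMPX}, and the same
localization is used for $\varepsilon=-1$ in \cite{BCD}. It replaces the
inflation theory in \cite{KT} and the triangular decomposition in Coulembier's
proof \cite{Co1}.

Lemma~\ref{L:upper} is the easy half of a Cartan--Helgason theorem. The link
between such theorems and classical invariant theory is a theme of Howe's
lectures \cite{Ho}. Spherical vectors and open Borel orbits in the super
setting are studied in \cite{SS,SV,Sh1,Sh2}; in particular, Sahi and Salmasian
\cite{SS} show that for even $\beta$ the constituents of $S(S^2V)$ have
one-dimensional spaces of invariants. The closest earlier proof of surjectivity
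is Sergeev's \cite{Se2}. It also treats one partition at a time, but relies on
Grassmann-valued points, induction on $m$, and the structure of typical
modules. Our contribution is to observe that the two steps above suffice, for
both parities of $\beta$ and for both halves of (2).

\section{Marked Diagrams and Their Category}

\subsection{}\label{SS:def}
We recall the definitions. Let $k$ be a field of characteristic $p\neq2$, let
$\varepsilon=\pm1$, and let $\delta\in k$, with $\delta=0$ if $\varepsilon=-1$.
A Brauer diagram of type $(r,s)$ joins $r$ top and $s$ bottom vertices in
pairs. A \emph{cup} joins two top vertices and a \emph{cap} joins two bottom
vertices. A \emph{marked} diagram has a bead on each cup and an arrow on each
cap, all at different heights. The space $B_{r,s}=B_{r,s}(\delta,\varepsilon)$
is spanned by the marked diagrams, subject to the following rule.
\begin{enumerate}
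\item[(R1)] Exchanging the heights of two markings which are consecutive in
height, or reversing an arrow, multiplies a diagram by $\varepsilon$.
\end{enumerate}
The product $xy$ of $x\in B_{r,s}$ and $y\in B_{s,t}$ is found by stacking $x$
on top of $y$ and simplifying with (R1) and two further rules.
\begin{enumerate}
\item[(R2)] An arrow cancels a bead which is next to it along a string and next
below it in height. This gives a factor $1$ if the arrow points to the bead,
and $\varepsilon$ otherwise.
\item[(R3)] A closed loop is replaced by the factor $\delta$.
\end{enumerate}
These products define the marked Brauer category, and $B_r=B_{r,r}$ is the
marked Brauer algebra. The diagram $x\otimes y$ has $x$ on the left of $y$,
with the markings of $x$ above those of $y$.

\subsection{}
Up to sign, a marked diagram is determined by its underlying Brauer diagram,
and products are those of Brauer. Let $I\in B_{1,1}$ be a single string,
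$\cup\in B_{2,0}$ the cup, and $\cap\in B_{0,2}$ the cap with its arrow pointing
right. The rules give
\begin{equation}\label{E:zigzag}
(\cap\otimes I)(I\otimes\cup)=I,\qquad
(I\otimes\cap)(\cup\otimes I)=\varepsilon I,\qquad
\cap\,\cup=\delta .
\end{equation}
The diagrams in $B_r$ having a cup span an ideal $J_r$. The remaining diagrams
are permutations. They carry no markings and so are untouched by (R1). Thus
$B_r/J_r\cong k\Sigma_r$, where $\Sigma_r$ is the symmetric group.

\section{Simple Modules of the Marked Brauer Algebra}

\subsection{}
Write $\Irr A$ for the set of isomorphism classes of simple $A$-modules.

\begin{lemma}[Green]\label{L:green}
If $e$ is an idempotent in a finite dimensional algebra $A$, then $\Irr A$ is
in bijection with $\Irr(A/AeA)\sqcup\Irr(eAe)$.
\end{lemma}

\begin{proof}
Let $L_i$ be the simple $A$-modules and put $D_i=\End_A(L_i)$. The map
$A\to\prod_i\End_{D_i}(L_i)$ is onto and has nilpotent kernel. Hence the same
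is true of $eAe\to\prod_i\End_{D_i}(eL_i)$. So the nonzero $eL_i$ list the
simple $eAe$-modules without repetition. The $L_i$ with $eL_i=0$ are the simple
$A/AeA$-modules.
\end{proof}

\subsection{}
Over any field of characteristic $p$, the set $\Irr k\Sigma_r$ is indexed by
the $p$-regular partitions of $r$ \cite[Theorem 11.5]{Ja}; for $p=0$ this means
all partitions. Also $B_0=B_1=k$. Part (1) of the Main Theorem therefore
follows by induction from the next result.

\begin{theorem}\label{T:simples}
For $r\ge2$ there is a bijection between $\Irr B_r$ and
$\Irr k\Sigma_r\sqcup\Irr B_{r-2}$, except that $\Irr B_2=\Irr k\Sigma_2$ when
$\delta=0$.
\end{theorem}

\begin{proof}
If $r=2$ and $\delta=0$ then $J_2^2=0$, which settles this case. Otherwise put
$d=I^{\otimes(r-2)}\otimes\cup$. Put $u=I^{\otimes(r-3)}\otimes\cap\otimes I$
if $r\ge3$, and $u=\delta^{-1}\cap$ if $r=2$. By \eqref{E:zigzag} we have
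$ud=1$ in $B_{r-2}$. So $e=du\in J_r$ is an idempotent, and $x\mapsto dxu$ is an
algebra isomorphism $B_{r-2}\to eB_re$ with inverse $y\mapsto uyd$.

A diagram with a cup factors as $xy$, where $x\in B_{r,r-2}$ contains just that
cup and $y\in B_{r-2,r}$. Since $xy=(xu)e(dy)$, we get $B_reB_r=J_r$. Now apply
Lemma~\ref{L:green}.
\end{proof}

\section{Tensor Representations of Lie Superalgebras}

\subsection{}
From now on $k=\C$. Let $V$, $\beta$, $\delta$ and $\varepsilon$ be as in the
introduction. When $\beta$ is odd we have $m=n$, so $\delta=0$. We write $|x|$
for the parity of $x$, and elements are homogeneous whenever their parity is
used. Regard $\beta$ as a linear form on $V\otimes V$, and for $A\in\gl(V)$ put
$\alpha_A(x,y)=\beta(Ax,y)$. Since $\beta(x,y)=(-1)^{|x||y|}\beta(y,x)$,
\begin{equation}\label{E:derivative}
(\beta\circ A)(x\otimes y)=\alpha_A(x,y)+(-1)^{|x||y|}\alpha_A(y,x).
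\end{equation}
By definition $\fg=\{A:\beta\circ A=0\}$. Thus $A\in\fg$ exactly when
$\alpha_A$ is skew in the graded sense. By nondegeneracy every bilinear form is
some $\alpha_A$, so \eqref{E:derivative} also shows that \emph{every symmetric
form equals $\beta\circ A$ for some $A\in\gl(V)$}.

\subsection{}
For completeness we construct $F$. In this subsection maps act on the right, so
that they compose as diagrams do. A $\fg$-homomorphism is a linear map
commuting with $\fg$, and $(x\otimes y)(f\otimes g)=(-1)^{|f||y|}xf\otimes yg$.
Let $\tau$ be the flip $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$. Choose
homogeneous bases with $\beta(v_i,v_j^*)=\delta_{ij}$, and let
$c\colon\C\to V\otimes V$ send $1$ to $\sum_i(-1)^{|v_i|}v_i\otimes v_i^*$.
This is the copairing of $\beta$, so it is $\fg$-invariant and independent of
the basis. Using $|v_i^*|=|v_i|+|\beta|$ and the symmetry of $\beta$, we find
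\[
\tau\beta=\beta,\quad c\tau=\varepsilon c,\quad
(c\otimes1)(1\otimes\beta)=1,\quad
(1\otimes c)(\beta\otimes1)=\varepsilon,\quad c\beta=\delta .
\]
For the second identity, compute $c$ in the basis $(v_i^*)$. For the third and
fourth, evaluate on $v_j$ and $v_j^*$ respectively.

Draw a diagram, or an unsimplified stack of diagrams, with its beads at the
minima of the strings and its arrows at the maxima. Read it downwards, applying
$\tau$ at each crossing, $\beta$ at each bead, and $c$ at each arrow, with the
first factor of $c$ at the tail. Signed permutations are natural with respect
to homogeneous maps, so the result does not depend on how the strings run
between the markings. Both $\beta$ and $c$ have parity $|\beta|$, so exchanging
two heights gives a factor $\varepsilon$. The displayed identities give the
rest of (R1) and (R2). They also show that a loop contributes a power of
$\varepsilon$ times $\delta$, and this equals $\delta$. We therefore have maps
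$F$ compatible with products and tensor products.

By \eqref{E:zigzag}, the map $x\mapsto(x\otimes I)(I^{\otimes(s-1)}\otimes\cup)$
from $B_{r,s}$ to $B_{r+1,s-1}$ is bijective: up to sign, its inverse is
$y\mapsto(I^{\otimes r}\otimes\cap)(y\otimes I)$. The same formulas, with
$\beta$ and $c$, give bijections between the spaces of $\fg$-homomorphisms, and
$F$ intertwines the two. So in proving (2) we may replace $(r,s)$ by $(N,0)$,
where $N=r+s$.

\subsection{}
Put $T=V^{\otimes N}$, with $\Sigma_N$ acting by signed permutations. We now
write all maps on the left. The space $\Hom_\fg(T,\C)$ is the dual of
$T/\fg T$. If $N$ is odd then $B_{N,0}=0$. If $N=2t$, then $F(B_{N,0})$ is
spanned by the forms $\mu\circ\sigma$ with $\sigma\in\Sigma_N$, where
\[
\mu(y_1\otimes\dots\otimes y_N)
=\beta(y_1,y_2)\beta(y_3,y_4)\cdots\beta(y_{N-1},y_N).
\]

We need two classical facts. Write $S^\lambda$ for the Specht module of a
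partition $\lambda$ of $N$, and $\lambda'$ for the transposed partition. Call
$\lambda$ a \emph{hook} partition for $V$ if $\lambda_{m+1}\le n$. Call it
\emph{admissible} if
\begin{itemize}
\item $\beta$ is even and every row of $\lambda$ has even length, or
\item $\beta$ is odd and $\lambda_i=\lambda'_i+1$ for every diagonal box
$(i,i)$ of $\lambda$.
\end{itemize}
In both cases an admissible partition has even size.

\medskip\noindent
\textbf{(A)} (Sergeev \cite{Se1}, Berele--Regev \cite{BR}.) The $\gl(V)$-module
$L_\lambda=L_\lambda(V)=\Hom_{\Sigma_N}(S^\lambda,T)$ is simple if $\lambda$ is
a hook partition, and is zero otherwise. Thus $T$ is the direct sum of its
isotypic components $T_\lambda\cong L_\lambda\otimes S^\lambda$, taken over the
hook partitions.

\medskip\noindent
\textbf{(B)} (Littlewood; see \cite[I.8, Example 6]{Ma}.) Let $N=2t$, and let
$H=\Sigma_2\wr\Sigma_t$ be the stabilizer of the pairing
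$\{1,2\},\{3,4\},\dots$. Let $\chi$ be the character of $H$ which is $1$ on a
transposition within a pair and $\varepsilon$ on the exchange of two pairs.
Then
\[
\Ind_H^{\Sigma_N}\chi\;\cong\bigoplus_{\lambda\vdash N\text{ admissible}}S^\lambda .
\]
These are the Schur expansions of the plethysms $h_t\circ h_2$ and
$e_t\circ h_2$.

\subsection{}
We first bound the image of $F$ from below. Let
\[
D=\sum\dim S^\lambda,
\]
summed over the admissible hook partitions $\lambda$ of $N$.

\begin{lemma}\label{L:lower}
If $\lambda$ is an admissible hook partition, then $\mu$ does not vanish on
$T_\lambda$. Consequently $\dim F(B_{N,0})\ge D$.
\end{lemma}

\begin{proof}
We may assume $N=2t$. Let $P=|H|^{-1}\sum_{h\in H}\chi(h)h$. For symmetric
bilinear forms $\gamma_1,\dots,\gamma_t$ of either parity, let
$\gamma_1\cdots\gamma_t$ denote $P$ followed by the linear form
\[
z_1\otimes\dots\otimes z_t\mapsto\gamma_1(z_1)\cdots\gamma_t(z_t)
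\qquad(z_i\in V\otimes V).
\]
These products span the space of all forms $f\circ P$ with $f\in T^*$.
Exchanging adjacent factors $\gamma,\gamma'$ multiplies a product by
$\varepsilon(-1)^{|\gamma||\gamma'|}$. Since $\mu\circ h=\chi(h)\mu$ for
$h\in H$, we have $\mu=\beta^t$.

An element $A\in\gl(V)$ commutes with $P$, so it acts on products by the graded
Leibniz rule. Moving $\beta\circ A$ past $\beta$ gives the sign
$\varepsilon(-1)^{|\beta|(|\beta|+|A|)}=(-1)^{|\beta||A|}$, which cancels the
sign in that rule. Hence, for $a+j=t$ and $a\ge1$,
\[
(\beta^a\gamma_1\cdots\gamma_j)\circ A
=a\,(\beta\circ A)\,\beta^{a-1}\gamma_1\cdots\gamma_j
+\sum_{i=1}^j\pm\,\beta^a\gamma_1\cdots(\gamma_i\circ A)\cdots\gamma_j .
\]

Suppose that $\mu$ vanishes on $T_\lambda$. We claim that so does every product
with at most $j$ factors different from $\beta$. This is the hypothesis when
$j=0$. If it holds for $j<t$, then the left side above vanishes on $T_\lambda$,
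because $T_\lambda$ is stable under $A$, and so does the sum on the right. As
$\beta\circ A$ is an arbitrary symmetric form, the claim holds for $j+1$.
Taking $j=t$ gives $PT_\lambda=0$. But $L_\lambda\ne0$ by (A), and
$PS^\lambda\ne0$ by (B) and Frobenius reciprocity. This contradiction proves
the first assertion.

It follows that the $\Sigma_N$-module $F(B_{N,0})$ has nonzero image in
$T_\lambda^*$, and so has $(S^\lambda)^*$ as a constituent, for every admissible
hook partition $\lambda$.
\end{proof}

\begin{theorem}\label{T:faithful}
If $N<(m+1)(n+2)$, then $F$ is injective on $B_{N,0}$.
\end{theorem}

\begin{proof}
We may assume $N$ is even. Suppose $\lambda$ is admissible and
$\lambda_{m+1}\ge n+1$. If $\beta$ is even, then $n$ and $\lambda_{m+1}$ are
even. If $\beta$ is odd, then $m=n$ and
$\lambda_{n+1}=\lambda'_{n+1}+1$ with $\lambda'_{n+1}\ge n+1$. Either way
$\lambda_{m+1}\ge n+2$, so $\lambda$ has at least $(m+1)(n+2)$ boxes.

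Thus every admissible partition of $N$ is a hook partition, and
$D=[\Sigma_N:H]$ by (B). This index is the number of Brauer diagrams of type
$(N,0)$, so $\dim B_{N,0}\le D$. Lemma~\ref{L:lower} finishes the proof.
\end{proof}

\subsection{}
We next bound the space of invariants from above. Call $N$ \emph{exceptional}
if $\beta$ is even, $m>0$, and $N-m(n+1)$ is a nonnegative even integer.

Choose an ordered basis $x_1,\dots,x_{m+n}$ of $V$ as follows.
\begin{itemize}
\item If $\beta$ is even, take a symplectic basis of $V_{\bar1}$, listed in
pairs $(x_1,x_2),\dots,(x_{n-1},x_n)$, followed by an orthonormal basis of
$V_{\bar0}$.
\item If $\beta$ is odd, take a basis $x_1,x_3,\dots$ of $V_{\bar1}$ and the
dual basis $x_2,x_4,\dots$ of $V_{\bar0}$.
\end{itemize}
The indices then fall into \emph{blocks} of one or two consecutive integers.
Let $j^*$ be the other member of the block of $j$, or $j$ itself if there is
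none. Then $\beta(x_i,x_j)\ne0$ exactly when $i=j^*$, and \emph{the first vector
of every two-element block is odd}. Let $E_{ij}$ be the matrix unit taking
$x_j$ to $x_i$, and let $\fb$ be the span of the $E_{ij}$ with $i\le j$.

\begin{lemma}\label{L:upper}
Let $\lambda$ be a hook partition of $N$. Then
$\dim L_\lambda/\fg L_\lambda\le1$. If equality holds and $N$ is not
exceptional, then $\lambda$ is admissible.
\end{lemma}

\begin{proof}
\emph{Step 1: $\gl(V)=\fg+\fb$.} Let $i>j$. The form $\alpha_{E_{ij}}$ is
nonzero on just one pair of basis vectors, namely $(x_j,x_{i^*})$, and
$\alpha_{E_{j^*i^*}}$ is nonzero on just the reversed pair. If $i$ and $j$ lie
in different blocks, these pairs are distinct. Then $E_{ij}+zE_{j^*i^*}\in\fg$
for a suitable scalar $z$, and $E_{j^*i^*}\in\fb$ because $j^*<i^*$. If they
lie in the same block, the pair is $(x_j,x_j)$ with $x_j$ odd. Then
$\alpha_{E_{ij}}$ is already skew in the graded sense, so $E_{ij}\in\fg$.

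\smallskip
\emph{Step 2: the highest weight.} For $j=1,2,\dots$ in turn, delete from what
remains of $\lambda$ its first row if $x_j$ is even, and its first column if
$x_j$ is odd. Let $a_j$ be the number of boxes deleted at stage $j$. We claim
that $(a_1,\dots,a_{m+n})$ is the lexicographically largest weight of
$L_\lambda$.

Let $V'$ be the span of $x_2,x_3,\dots$. The part of $T$ of degree $a$ in $x_1$
is induced from the $\Sigma_a\times\Sigma_{N-a}$-module
$\C x_1^{\otimes a}\otimes V'^{\otimes(N-a)}$. Here $\Sigma_a$ acts trivially
if $x_1$ is even and by the sign if $x_1$ is odd. By Pieri's rule, the
corresponding part of $L_\lambda(V)$ is $\bigoplus_\nu L_\nu(V')$, where
$\lambda/\nu$ runs over the horizontal, respectively vertical, strips of size
$a$. There is a unique largest such strip. It has $a_1$ boxes, and its $\nu$ is
$\lambda$ with the first row, respectively column, deleted. This $\nu$ is a
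hook partition for $V'$, so the claim follows by induction on $\dim V$.

Let $w\in L_\lambda$ be a nonzero vector of this weight. Each $E_{ij}$ with
$i<j$ raises weights lexicographically, so $\fb w\subseteq\C w$. By simplicity,
Step 1 and the PBW theorem,
\[
L_\lambda=U(\gl(V))w=U(\fg)U(\fb)w=U(\fg)w=\C w+\fg L_\lambda .
\]
This proves the first assertion.

\smallskip
\emph{Step 3: admissibility.} Suppose that $w\notin\fg L_\lambda$. For a block
$\{j,j+1\}$, the element $E_{jj}-E_{j+1,j+1}$ lies in $\fg$ and multiplies $w$
by $a_j-a_{j+1}$. Hence $a_j=a_{j+1}$.

Let $\beta$ be odd. A diagonal box $(i,i)$ of the hook partition $\lambda$ has
$i\le n$, and then $a_{2i-1}=\lambda'_i-i+1$ and $a_{2i}=\lambda_i-i$. So
$\lambda$ is admissible.

Let $\beta$ be even. Then $a_j=\lambda'_j$ for $j\le n$, and
$a_{n+i}=\max(\lambda_i-n,0)$ for $1\le i\le m$. The equalities
$\lambda'_1=\lambda'_2,\ \dots,\ \lambda'_{n-1}=\lambda'_n$ say that every row
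of length at most $n$ has even length. For distinct $i,j>n$, the even element
$R=E_{ij}-E_{ji}$ lies in $\fg$, so $\exp(\pi R)$ acts trivially on
$L_\lambda/\fg L_\lambda$. On $V$ this rotation negates $x_i$ and $x_j$ and
fixes the other basis vectors, so it multiplies $w$ by $(-1)^{a_i+a_j}$. Hence
$a_{n+1},\dots,a_{n+m}$ have the same parity.

If these numbers are all even, or if $m=0$, then every row longer than $n$ also
has even length, and $\lambda$ is admissible. Otherwise $m>0$ and they are all
odd. Then $\lambda_m\ge n+1$, so $N\ge m(n+1)$, and
$N=\sum_j a_j\equiv m\equiv m(n+1)\pmod 2$. That is, $N$ is exceptional.
\end{proof}

\begin{theorem}\label{T:full}
If $N$ is not exceptional, then $F\colon B_{N,0}\to\Hom_\fg(T,\C)$ is
surjective.
\end{theorem}

\begin{proof}
By (A) and Lemmas~\ref{L:upper} and~\ref{L:lower},
\[
\dim T/\fg T=\sum_\lambda\dim(L_\lambda/\fg L_\lambda)\cdot\dim S^\lambda
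\le D\le\dim F(B_{N,0}).\qedhere
\]
\end{proof}

Theorems~\ref{T:faithful} and~\ref{T:full} prove part (2) of the Main Theorem.

\subsection{}
It remains to prove part (3). We have $(m+1)(n+2)>m+n$ always, and
$m(n+1)\ge m+n$ when $m>0$. So by (2), the map
$F\colon B_r\to\End_\fg(V^{\otimes r})$ is an algebra isomorphism when
$m+n>2r$.

Assume only that it is an isomorphism. A diagram in $B_r$ has as many beads as
arrows, so all $\fg$-endomorphisms of $V^{\otimes r}$ are even. A decomposition
of $V^{\otimes r}$ into indecomposable summands is therefore the same thing as a
decomposition $1=\sum_i e_i$ into primitive orthogonal idempotents of $B_r$.
The summands belonging to $e_i$ and $e_j$ are isomorphic exactly when
$B_re_i\cong B_re_j$. Each $B_re_i$ is the projective cover of a simple module.
Since $\C$ is algebraically closed, the cover of a simple module $L$ occurs
$\dim L$ times in $B_r$. Together with part (1), this completes the proof of
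the Main Theorem. \qed

\end{document}
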